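# Weyl coefficients of curl and the audibility of geometric structures on 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a closed manifold modelled on any of Thurston's eight geometries is determined up to local isometry, among all closed Riemannian manifolds, by the spectra of its Laplacians on functions and on 1-forms. We also prove that every oriented closed locally homogeneous 3-manifold is determined up to local isometry by the spectra of the Laplacian, curl and the Dirac operator. No homogeneity is assumed of the competing manifold. The proofs rest on formulae for the seventh, eighth and ninth Weyl coefficients of curl in constant scalar curvature, and on a spectral invariant of order eight which is a sum of squares.

**Keywords:** curl, Weyl coefficients, spectral asymmetry, inverse spectral problem, Thurston geometries.

**2020 MSC classes:** primary 58J53; secondary 35P20, 53C30, 57K35, 58J50.

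## 1. Statement of the problem and main results

A basic purpose of spectral asymptotics is to recover geometry from eigenvalues. In dimension three the first geometries one would like to recover are the locally homogeneous ones, from which geometrisation builds all 3-manifolds.

Berger [1] showed that the Laplace spectrum recognises 3-manifolds of constant curvature. Patodi [12] showed that spectra on forms recognise constant scalar curvature, the Einstein condition and constant sectional curvature. This accounts for three of Thurston's eight geometries. In high dimensions the Laplace spectrum does not recognise local homogeneity, as Szabó's examples show [15].

Lin, Schmidt and Sutton [10] asked whether being modelled on a Thurston geometry is audible, and whether every closed locally homogeneous 3-manifold is spectrally determined up to local isometry. Their results compare a locally homogeneous manifold with other locally homogeneous manifolds. So do those of Kling and Schueth [9] for the Dirac operator and of Henkel and Lauret [7] for 1-forms, both on homogeneous spheres. For an arbitrary competitor the asymptotic coefficients are only averages of curvature quantities, and one has to extract pointwise information from them.

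We answer both questions affirmatively when the Laplacian is supplemented by curl and, for the second question, by the Dirac operator. Our starting point is the calculation of the first six Weyl coefficients of curl by Bracchi, Capoferri and Vassiliev [2].

All manifolds are connected. Let $\mathbb E(K,\tau)$ be the complete simply connected 3-manifold with a unit Killing field $\xi$ such that $\operatorname{curl}\xi=2\tau\xi$ and the orbit space has curvature $K$, where $K$ and $\tau$ are constants. This family consists of $\mathbb R^3$, the round and Berger spheres, $\mathbb S^2\times\mathbb R$, $\mathbb H^2\times\mathbb R$, $\mathrm{Nil}$ and $\widetilde{\mathrm{SL}}_2(\mathbb R)$.

We call a closed 3-manifold *standard* if its universal cover is some $\mathbb E(K,\tau)$, a hyperbolic space, or $\mathrm{Sol}$ with a metric $dr^2+e^{2sr}dx^2+e^{-2sr}dy^2$. Every metric modelled on a Thurston geometry is standard.

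**Theorem 1.1.** *Let $M_0$ be standard. If a closed Riemannian manifold $M$ has the same spectrum as $M_0$ on functions and on 1-forms, then the universal covers of $M$ and $M_0$ are isometric.*

The remaining locally homogeneous metrics are detected with the help of spectral asymmetry.

**Theorem 1.2.** *Let $M_0$ and $M$ be oriented closed Riemannian 3-manifolds, with arbitrary spin structures, and let $M_0$ be locally homogeneous. Suppose that each of the Laplace–Beltrami operator, $\operatorname{curl}$ and the Dirac operator has the same spectrum on $M$ as on $M_0$. Then there is an orientation-preserving isometry between the universal covers. In particular, $M$ is locally homogeneous.*

Since volume is a spectral invariant, we obtain

**Corollary 1.3.** *Every left-invariant metric on $\mathrm{SU}(2)$ is determined up to isometry by these three spectra, among all oriented closed Riemannian 3-manifolds. For Berger spheres the spectra on functions and 1-forms suffice.*

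We now state the formulae behind these theorems. Let $S$ be the scalar curvature and $E$ the trace-free Ricci tensor. For a symmetric 2-tensor $h$ let $\mathcal Ch$ be the symmetrisation of $\epsilon_{ikl}\nabla_kh_{lj}$. The operator $\mathcal C$ is formally self-adjoint. Put
$$C=\mathcal CE,\qquad D=\mathcal CC,\qquad F=E^2-\tfrac13|E|^2g .$$
Thus $C$ is the Cotton tensor. A bar denotes the mean over $M$, and $(h,k)=\overline{\langle h,k\rangle}$. Put
$$I_2=(E,E),\qquad I_3=(E,F)=\overline{\operatorname{tr}E^3},\qquad J=(C,C)=(D,E),$$
$$P=(D,D),\qquad X=\overline{\operatorname{tr}(EC^2)},\qquad Y=(D,F),\qquad Z=\overline{|E|^4}=6(F,F).$$

Let $\Delta\ge0$ be the Laplacian on functions, and write
$$\operatorname{Tr}e^{-t\Delta}\sim\frac{\operatorname{Vol}M}{(4\pi t)^{3/2}}A(t),\qquad A(t)=\sum A_kt^k=e^{\overline St/6}(1+a_2t^2+a_3t^3+\dots).$$
The mollified counting functions of the positive and negative eigenvalues of curl expand as
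$$\frac{\operatorname{Vol}M}{8\pi^2}\sum_{j\ne3}(\pm1)^jn_j\lambda^{3-j}+\text{const}.$$
We define $d_j$ in the same way for the Dirac operator.

The numbers $n_j$, $d_j$ and $A_{j/2}$ are means of universal curvature polynomials of order $j$, where curvature counts twice and each derivative once [2, Appendix B], [3], [6]. By [2, Theorem 1.11] and [6], every metric satisfies
$$A_1=\frac{\overline S}6,\qquad A_2=\frac{\overline{S^2}}{72}+\frac{I_2}{60},\qquad n_4=\frac{I_2}{10},\qquad n_5=\frac{(E,C)}{30}.\tag{1.1}$$

**Theorem 1.4.** *If $S$ is constant, then*
$$840\,a_3=-J-\tfrac53I_3+\tfrac32SI_2,\qquad 840\,n_6=11J+9I_3-\tfrac52SI_2,\tag{1.2}$$
$$1680\,n_7=9(C,D)+23(C,F)-\tfrac{25}6S(E,C),\tag{1.3}$$
$$6720\,d_7=-3(C,D)-10(C,F)+\tfrac{10}3S(E,C),\tag{1.4}$$
$$15120\,a_4=P+2X+7Y+\tfrac{21}2Z-\tfrac{11}3SJ-\tfrac{15}2SI_3+\tfrac{13}4S^2I_2,\tag{1.5}$$
$$20160\,n_8=46P+122X+127Y+\tfrac{51}2Z-\tfrac{110}3SJ-\tfrac{75}2SI_3+\tfrac{15}2S^2I_2.\tag{1.6}$$

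The sign convention for the Dirac operator is fixed in Section 5.

**Remark 1.5.** Theorems 1.1 and 1.2 use only finitely many asymptotic coefficients. The questions in [10] were posed for the spectrum on functions alone, and we do not settle them in that form. Nor do we know whether the Dirac operator can be omitted from Theorem 1.2.

### Structure of the paper

Section 2 describes the strategy. Section 3 reduces curl to a scalar problem in the presence of a unit Killing field. Theorem 1.4 is proved in Sections 4 and 5, and Theorems 1.1 and 1.2 in Section 6. Section 7 gives an independent check. Appendix A classifies the invariants that can occur.

### List of notation

| Symbol | Description |
|---|---|
| TT | Symmetric, trace-free and divergence-free |
| $\operatorname{sym}$ | Total symmetrisation |
| $U$ | $\operatorname{sym}\nabla E$ |
| $\Xi$ | Mean of $\epsilon_{ijk}E_{ia}(E^2)_{jb}U_{kab}$ |
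| $\gamma_k$ | $\sqrt\pi/\Gamma(\frac52-k)$, so that $\gamma_2,\dots,\gamma_5=1,-\frac12,\frac34,-\frac{15}8$ |
| $\Theta(t)$ | $\sum_{\ell\ge0}(2\ell+1)e^{-t\ell(\ell+1)}$ |
| $\theta(t)$ | Expansion of $t\Theta(t)$, namely $1+\frac t3+\frac{t^2}{15}+\frac{4t^3}{315}+\frac{t^4}{315}+\dots$ |
| $b(t)$ | $\int_0^1e^{-t\alpha(1-\alpha)}d\alpha=1-\frac t6+\frac{t^2}{60}-\frac{t^3}{840}+\frac{t^4}{15120}-\dots$ |

## 2. The strategy for the proof

Formulae (1.1) determine the variance of $S$, so the competitor $M$ has constant scalar curvature. This is Patodi's argument. In constant scalar curvature there are few integrated invariants of order at most eight, and we find their coefficients by testing on four families of metrics.

The main point is that eliminating $X$ between (1.5) and (1.6) leaves a positive definite expression:
$$61\cdot15120\,a_4-20160\,n_8=15\,Q(D,F)+\text{a combination of }SJ,\ SI_3,\ S^2I_2,\tag{2.1}$$
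where
$$Q(h,k)=(h+10k,h+10k)+146\,(k,k).$$
Indeed, $Q(D,F)=P+20Y+41Z$.

On a locally homogeneous manifold the tensors $E,C,D,F$ satisfy linear relations with constant coefficients. Positivity of $Q$ transfers these relations to $M$ pointwise, and they force $M$ to be locally homogeneous. Scalar-flat metrics require one further invariant, of order nine.

## 3. Reduction of curl to a scalar problem

Let $M$ be a circle bundle over a 2-sphere whose fibres are the orbits of a unit Killing field $\xi$. Then $\operatorname{curl}\xi=2\tau\xi$, where $\tau$ and the curvature $K$ of the base are now functions. We have
$$S=2K-2\tau^2,\qquad E=\delta\,e+\xi\otimes w+w\otimes\xi,\tag{3.1}$$
where $\delta=K-4\tau^2$, $e=\frac13g-\xi\otimes\xi$ and $w=\nabla\tau\times\xi$.

Let $A_k(z)$ be the coefficients $A_k$ for the operator $\Delta+2z\tau$. They are polynomials in $z$ of degree at most $k$. The following reduction is in the spirit of Chandrasekhar and Kendall [5].

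**Lemma 3.1.** *Modulo a polynomial in $\lambda$,*
$$\sum_jn_j\lambda^{3-j}=\sum_k\gamma_kA_k(\lambda)\lambda^{3-2k}.$$

*Proof.* Work in the subspace where $\mathcal L_\xi=im$. Write $u=f\xi+v$ with $v\perp\xi$, and put $Rv=\xi\times v$. The equation $\operatorname{curl}u=\lambda u$ reads
$$(\lambda-imR)v=-R\nabla_Hf,\qquad \operatorname{curl}_Hv=(\lambda-2\tau)f,$$
where $H$ marks horizontal operators. We have $\operatorname{curl}_HR\nabla_Hf=-\Delta_Hf$ and $\operatorname{curl}_H\nabla_Hf=-2im\tau f$. For $\lambda\ne0,\pm m$ we eliminate $v$ and obtain the equivalent equation
$$L(\lambda)f=0,\qquad L(z):=\Delta+2z\tau-z^2.$$

Now let $\lambda=m$ with $|m|>\max|\tau|$. Let $\mathfrak df$ be the component of $\nabla_Hf$ in $\ker(1-iR)$. Then $\mathfrak d$ is a Cauchy–Riemann operator and $L(m)=2\mathfrak d^*\mathfrak d$. The curl equation becomes
$$\mathfrak df=0,\qquad \operatorname{curl}_Hv'=(m-\tau)f,$$
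where $v'$ is the component of $v$ in $\ker(1-iR)$. On that subbundle $\operatorname{curl}_H$ is a multiple of $\mathfrak d^*$, so pairing with $f$ gives $f=0$. The multiplicities for $L$ and for curl therefore differ by the index of $\mathfrak d$, which is affine in $m$. The case $\lambda=-m$ is the same. These discrepancies change the mollified counting functions only by polynomials.

The eigenvalues $\lambda_i$ of $L$ are those of the self-adjoint operator $\begin{pmatrix}2\tau&\Delta^{1/2}\\\Delta^{1/2}&0\end{pmatrix}$, and the Schur complement formula gives
$$6\sum(\lambda_i-z)^{-4}=-\operatorname{Tr}\partial_z^3\big(L'(z)L(z)^{-1}\big).$$
Let $z\to\pm i\infty$. The left side expands as $\pm i\pi\frac{\operatorname{Vol}M}{8\pi^2}\partial_z^4\sum n_jz^{3-j}$ plus a series independent of the sign.

On the right, expand $L^{-1}$ in powers of $2z\tau(\Delta-z^2)^{-1}$, whose norm is $O(|z|^{-1})$. Each term comes from the Laplace transform of the corresponding Duhamel term of the heat trace. The resulting expansion is
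$$\frac{\operatorname{Vol}M}{(4\pi)^{3/2}}\partial_z^4\sum\Gamma(k-\tfrac32)A_k(z)(-z^2)^{\frac32-k}=\pm i\pi\frac{\operatorname{Vol}M}{8\pi^2}\partial_z^4\sum\gamma_kA_k(z)z^{3-2k}.$$
Subtracting the expansions for the two signs proves the lemma. ∎

Under the substitution $t^k\mapsto\gamma_k\lambda^{3-2k}$, a term $e^{ct}t^k$ becomes $\gamma_k(\lambda^2+c)^{3/2-k}$.

## 4. Higher Weyl coefficients

### 4.1 Simplifications

By Lemma A.1, formulae (1.2)–(1.6) hold with some universal constants in place of the stated ones. Pure powers of $S$ do not occur, because the left sides vanish on the round sphere. It remains to find the constants.

We may test on families $g_\varepsilon$ for which $g_0$ is round, flat or a product $\mathbb S^2\times\mathbb S^1$, and $S$ is constant only up to $O(\varepsilon^2)$. The formulae then hold modulo $O(\varepsilon^3)$, with $S$ replaced by $\overline S$. Indeed, a term containing a derivative of $S$ integrates by parts to $\overline{\langle\nabla S,V\rangle}$, where $V$ is a natural vector field, and $V$ vanishes for $g_0$. Replacing $S$ by $\overline S$ also costs $O(\varepsilon^3)$, because the scalar invariants of $g_0$ are constant.

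### 4.2 The Berger sphere

Here $K$ and $\tau$ are constant, $S=6\tau^2+2\delta$, and
$$E=\delta e,\qquad C=3\tau E,\qquad F=-\tfrac\delta3E,\qquad I_2=\tfrac23\delta^2.\tag{4.1}$$
These relations hold on every $\mathbb E(K,\tau)$.

By [16], the eigenvalues of $\Delta$ are $\omega_{km}^2-K/4$, with multiplicity $k$, where
$$\omega_{km}^2=\frac K4k^2+\Big(\frac{K^2}{16\tau^2}-\frac K4\Big)m^2,\qquad m\in\mathbb Z,\quad k-|m|=1,3,5,\dots$$
With $c=tK/4$, the Euler–Maclaurin formula gives
$$\sum_kke^{-ck^2}\sim\frac1{4c}\,\frac{\partial_m}{\sinh\partial_m}e^{-cm^2}.$$
Replace the sum over $m$ by an integral and apply Plancherel's formula. This gives $A(t)=e^{Kt/4}\langle y/\sin y\rangle$, where the brackets denote the termwise mean for a centred Gaussian variable of variance $\delta t/2$. It suffices to consider $\delta>0$, since the coefficients are polynomials.

The same formula at $m=0$ gives $\theta(\delta t)=e^{\delta t/4}\langle y/\sin y\rangle$. Hence $A(t)=e^{\tau^2t}\theta(\delta t)$, and
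$$a_2=\frac{\delta^2}{90},\qquad a_3=\frac{8\delta^3}{2835},\qquad a_4=\frac{5\delta^4}{4536}.\tag{4.2}$$
By Lemma 3.1, the non-polynomial part of the series for curl is
$$\frac{\delta^2}{15(\lambda-\tau)}-\frac{2\delta^3}{315(\lambda-\tau)^3}+\frac{\delta^4}{420(\lambda-\tau)^5}+\dots$$
Therefore
$$n_6=\frac{\tau^2\delta^2}{15}-\frac{2\delta^3}{315},\qquad n_7=\frac{\tau^3\delta^2}{15}-\frac{2\tau\delta^3}{105},\qquad n_8=\frac{\tau^4\delta^2}{15}-\frac{4\tau^2\delta^3}{105}+\frac{\delta^4}{420}.\tag{4.3}$$

### 4.3 Perturbations of the round sphere

On TT tensors of the unit sphere, $\mathcal C$ has eigenvalues $\nu=\pm3,\pm4,\dots$. The eigenspaces are irreducible under $\mathrm{SU}(2)\times\mathrm{SU}(2)$, with spins $\frac{|\nu|+1}2$ and $\frac{|\nu|-3}2$, in opposite orders for the two signs; see [14]. Perturbing the metric by such a mode $h$ gives $E=\frac12(\nu^2-1)h$ to first order.

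Put $M_i=(E,\mathcal C^iE)$. All equalities in this subsection hold to second order in the perturbation.

**The Laplacian.** We claim that
$$a_2=\frac{M_0}{60},\qquad a_3=-\frac{M_2-9M_0}{840},\qquad a_4=\frac{M_4-22M_2+117M_0}{15120}.\tag{4.4}$$
By [4], for $k\ge3$ the coefficient $A_k$ equals $(-1)^k\frac{k!}{(2k+1)!}\overline{|\nabla^{k-2}\mathrm{Ric}|^2}$, up to a multiple of $\overline{|\nabla^{k-2}S|^2}$ and terms at least cubic in curvature. This gives the leading coefficients in (4.4). By (4.2), $a_3$ and $a_4$ vanish for $\nu=3$. It remains to show that $a_4=-a_3/6$ for $\nu=4$.

Take the inverse metric $\exp(\varepsilon h)$ with $\mathcal Ch=4h$. The volume form is unchanged, and the first variation of $\Delta$ is $\mathcal O=-h_{ij}\nabla_i\nabla_j$. Let $\mathcal H_k$ be the eigenspace with eigenvalue $k^2-1$. One of the spins of $h$ is $\frac12$, so $\mathcal O\mathcal H_k\subset\mathcal H_{k-1}\oplus\mathcal H_{k+1}$.

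Let $w_k$ be the squared Hilbert–Schmidt norm of the block from $\mathcal H_k$ to $\mathcal H_{k+1}$. The $\mathrm{SO}(4)$-averages of $\mathcal O^2$ and $\mathcal O[\Delta,\mathcal O]$ are polynomials in $\Delta$ of degree at most two. Taking traces on $\mathcal H_k$, we see that each of
$$w_k+w_{k-1},\qquad(2k+1)w_k-(2k-1)w_{k-1}$$
is $k^2$ times a polynomial of degree at most two in $k^2$. Hence $w_k=w(k)$ for a polynomial $w$ of degree at most six, with $w(0)=0$ and $w(-k)=w(k-1)$.

The Duhamel term quadratic in $\mathcal O$ is
$$\frac{t^2e^t}2\sum_{k\in\mathbb Z}w(k)\int_0^1e^{-t(\alpha k^2+(1-\alpha)(k+1)^2)}d\alpha.$$
The difference $w(k)-w(-\frac12)$ is divisible by $2k+1$. Summation by parts shows that it contributes to $e^{-t}A(t)$ only in degrees at most two. The same is true of the Duhamel term linear in the second variation of $\Delta$. The constant $w(-\frac12)$ contributes a multiple of $t^3b(t)$. Thus $a_4=-a_3/6$, which proves (4.4).

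**The operator curl.** Let $\psi$ be a spherical harmonic of degree $\frac{k-1}2\ge2$ on the base of the Hopf fibration, with $\overline{\psi^2}=1$. Vary the base metric conformally, and vary the connection, so that $K=4+2\varepsilon\psi$ and $\tau=1+\varepsilon\psi$ to first order. By (3.1), $S=6+O(\varepsilon^2)$ and $M_0=2k^2+22$. Here and below we omit the factor $\varepsilon^2$.

We apply Lemma 3.1. The heat kernel of $\mathbb S^3$ is asymptotically $(4\pi t)^{-3/2}e^{t-r^2/4t}\,r/\sin r$. The zonal function of $\mathcal H_k$ is $\langle\cos jr\rangle$, where the brackets now denote the mean over $j=1-k,3-k,\dots,k-1$. So the term quadratic in the potential $2z\varepsilon\psi$ is
$$2z^2t^2e^{(1-2z)t}\Big\langle\int_0^1(1-2\sigma j^2)e^{-\sigma j^2}d\alpha\Big\rangle,\qquad\sigma=t\alpha(1-\alpha).$$
The term linear in the potential contributes only a polynomial in $\lambda$, because the local heat coefficients have no first variation. With $\rho=\lambda-1$ we obtain, modulo a polynomial,
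$$\sum n_j\lambda^{3-j}=\Big\langle\frac{2\lambda^2}{\rho-j/2}\Big\rangle+\frac{a_2}\rho-\frac{a_3}{2\rho^3}+\frac{3a_4}{4\rho^5}+\dots\tag{4.5}$$
The required means are
$$\langle j^2\rangle=\frac{k^2-1}3,\qquad\langle j^4\rangle=\frac{(k^2-1)(3k^2-7)}{15},\qquad\langle j^6\rangle=\frac{(k^2-1)(3k^4-18k^2+31)}{21}.$$
In particular, (1.1) and (4.5) give $M_1=30n_5=16k^2+56$.

The first variation of $E$ has spin $\frac{k-1}2$ under the factor $\mathrm{SU}(2)$ which rotates the base. It therefore involves only the modes $\nu=2\pm k$. Hence $M_{i+2}=4M_{i+1}+(k^2-4)M_i$, and
$$M_2=2k^4+78k^2+136,\qquad M_3=24k^4+304k^2+320,$$
$$M_4=2k^6+166k^4+1040k^2+736.$$
Expanding (4.5) and comparing polynomials in $k$ gives
$$840\,n_6=11M_2-15M_0,\qquad1680\,n_7=9M_3-25M_1,$$
$$20160\,n_8=46M_4-220M_2+270M_0.\tag{4.6}$$
The $M_i$ are linearly independent polynomials in $k$, so (4.6) identifies the universal constants in the terms quadratic in $E$.

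### 4.4 A warped product

On $\mathbb S^1\times\mathbb S^2$ take $dr^2+f^2g_{\mathbb S^2}$ with $f=1+\varepsilon\cos r$, and put $u=\varepsilon^2/2$. Then $S=2+O(\varepsilon^2)$, $\overline S=2$ and $C=0$. Moreover $E=\delta(\frac13g-dr^2)$, where
$$\delta=\frac{f''}f+\frac{1-f'^2}{f^2},\qquad\overline{\delta^k}=1+\tfrac12(9k^2-15k)u+O(\varepsilon^3).$$
So $I_2$, $I_3$ and $Z$ vary by $2u$, $-4u$ and $\frac{56}3u$.

Separation of variables reduces $\Delta$ to the operators $-\partial_r^2+\ell(\ell+1)f^{-2}+f''/f$, with multiplicity $2\ell+1$. By Duhamel's formula, $A(t)$ varies by
$$ut\Big[-\Theta-t(1-3\partial_t)\Theta+\tfrac12t^2b(t)(1-2\partial_t)^2\Theta\Big]=u\Big(\frac{t^2}{30}+\frac{11t^3}{420}+\frac{193t^4}{7560}+\dots\Big).$$
Multiplying by $e^{-t/3}$, we find that $15120\,a_4$ varies by $282u$.

The coexact 1-forms are spanned by the forms $\phi(r)*_{\mathbb S^2}d\psi$, with $\psi$ a spherical harmonic, and their curls. So the squares of the positive eigenvalues of curl are the eigenvalues of $-\partial_r^2+\ell(\ell+1)f^{-2}$, $\ell\ge1$, with multiplicity $2\ell+1$. Including $\ell=0$ affects only the coefficient of $t$. The corresponding heat series varies by
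$$ut\big[-\Theta+3t\Theta'+2t^2b(t)\Theta''\big]=u\Big(\frac{t^2}5+\frac{23t^3}{210}+\frac{209t^4}{3780}+\dots\Big).$$
Since $\gamma_4=\frac34$, the quantity $20160\,n_8$ varies by $836u$.

### 4.5 A twisted product

In Section 3 take the trivial bundle over the round sphere of curvature $K=1+\varepsilon^2$, with $\tau=\varepsilon\psi$. Here $\psi$ is a harmonic of degree two with $\overline{\psi^2}=1$. Then $S=2+O(\varepsilon^2)$ and $\overline S=2$.

Let $H$ be the trace-free Hessian of $\tau$ on the base, so that $\overline{|H|^2}=12\varepsilon^2$ to second order. Differentiating (3.1), we obtain to first order
$$C=-6\tau e-H,\qquad D=4(\xi\otimes w+w\otimes\xi),\qquad F=-\tfrac13E.$$
Using also $Y=(C,\mathcal CF)$, we find the following coefficients of $\varepsilon^2$.

| $I_2$ | $I_3$ | $J$ | $P$ | $X$ | $Y$ | $Z$ |
|---|---|---|---|---|---|---|
| $8$ | $-4$ | $36$ | $192$ | $-4$ | $-12$ | $32/3$ |

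**The Laplacian.** On the Fourier mode $m$, the operator $\Delta$ is $m^2$ plus the magnetic Laplacian with potential $m\eta$. Here $\eta=*d\varphi$, the function $\varphi$ is proportional to $\psi$, and $\overline{|\eta|^2}=\frac23\varepsilon^2$.

Let $p_t(r)$ be the heat kernel of the unit 2-sphere, and put $p=p_{\alpha t}$, $q=p_{(1-\alpha)t}$. Integration by parts in both variables turns the trace in the quadratic Duhamel term into $\iint\varphi(x)\varphi(y)\,(p'q')'/\sin r$. By the Funk–Hecke formula, the second-order term of the magnetic heat trace is therefore
$$m^2\|\eta\|_{L^2}^2\Big[-tp_t(0)+t^2\int_0^1d\alpha\int_{\mathbb S^2}\langle\nabla p,\nabla q\rangle\cos r\Big].$$
The three-term recurrence for Legendre polynomials evaluates the second summand as
$$\frac t{4\pi}\sum_{n\ge1}(n^2-1)\big(e^{-tn(n-1)}-e^{-tn(n+1)}\big)=\frac t{4\pi}(\Theta-1).$$
So the bracket equals $-t/4\pi$. The Gaussian mean of $m^2$ is $1/(2t)$. Including the change of $K$, we conclude that $A(t)$ varies by $\varepsilon^2(t\theta'(t)-t/3)$. Hence $15120\,a_4$ varies by $112\varepsilon^2$.

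**The operator curl.** The term linear in the potential $2z\tau$ vanishes to second order, by $\overline\psi=0$ and the symmetry $m\mapsto-m$. The quadratic term is $2z^2\varepsilon^2t^2\beta(t)$ with $\ell=2$, where
$$\beta(t)=4\pi t\int_0^1d\alpha\int_{\mathbb S^2}pq\,P_\ell(\cos r)\sim\sum\beta_it^i$$
and $P_\ell$ is the Legendre polynomial. With $\Lambda=\ell(\ell+1)$ we have
$$P_\ell(\cos r)=\sum_j\frac{(-1)^j\sin^{2j}(r/2)}{j!^2}\prod_{i=0}^{j-1}\big(\Lambda-i(i+1)\big).$$
In normal coordinates, $4\pi t\,pq$ times the area form is the Gaussian measure $(4\pi\sigma)^{-1}e^{-r^2/4\sigma}dx$ multiplied by $1+t/3+O(t^2+tr^2)$. Hence $\beta_3$ is a cubic in $\Lambda$ with leading terms $-\Lambda^3/840+\Lambda^2/126$.

For $\ell=0$ we have $\beta=\theta$. For $\ell=1$ the Legendre recurrence gives a telescoping sum, and $\beta=1$. Therefore
$$15120\,\beta_3=-18\Lambda^3+120\Lambda^2-264\Lambda+192,$$
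and $\beta_3=-\frac4{63}$ for $\ell=2$. By Lemma 3.1, $n_8$ varies by $\varepsilon^2(\frac4{315}\gamma_4+2\gamma_5\beta_3)=\frac{26}{105}\varepsilon^2$.

### 4.6 Evaluation of the constants

Formulae (4.4) and (4.6), with $S=6$, give the terms of (1.2), (1.3), (1.5) and (1.6) which are quadratic in $E$. The remaining constants in (1.2) and (1.3) follow from (4.1)–(4.3).

Write the right side of (1.5) or (1.6) as
$$pP+xX+yY+zZ+r_1SJ+r_2SI_3+r_3S^2I_2.$$
Substituting $\tau^2=S/6-\delta/3$ in subsection 4.2, and using subsections 4.3–4.5, we obtain:

| Test | Quantity | $15120\,a_4$ | $20160\,n_8$ |
|---|---|---|---|
| Round | $p,\ r_1,\ r_3$ | $1,-\frac{11}3,\frac{13}4$ | $46,-\frac{110}3,\frac{15}2$ |
| Berger, $\delta^4$ | $6p+\frac23(x+y)+\frac49z$ | $\frac{50}3$ | $\frac{1360}3$ |
| Berger, $-S\delta^3$ | $6p+\frac13(x+y)+2r_1+\frac29r_2$ | $0$ | $\frac{832}3$ |
| Warped | $\frac{56}3z-8r_2+8r_3$ | $282$ | $836$ |
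| Twisted | $192p-4x-12y+\frac{32}3z+72r_1-8r_2+32r_3$ | $112$ | $4992$ |

Each system has a unique solution, and these solutions are (1.5) and (1.6).

## 5. Spectral asymmetry of the Dirac operator

### 5.1 The coefficient of order seven

By [8], the Dirac operator $\mathcal D$ on a Berger sphere has eigenvalues $\tau/2\pm\omega_{km}$, with multiplicity $k$, for $k-|m|=2,4,\dots$. The remaining eigenvalues form an arithmetic progression with linear multiplicities. We fix the sign of $\mathcal D$ so that the shift is $+\tau/2$.

Including $k=|m|$ with half weight changes only polynomial terms. The argument of subsection 4.2 then gives the heat series
$$\langle y\cot y\rangle=1-\frac{\delta t}6-\frac{\delta^2t^2}{60}-\frac{\delta^3t^3}{252}-\dots$$
for the numbers $\omega_{km}^2$. Shifting by $\tau/2$, we obtain
$$d_5=-\frac{\tau\delta^2}{120},\qquad d_7=-\frac{\tau^3\delta^2}{480}+\frac{\tau\delta^3}{336}.\tag{5.1}$$
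In particular, $d_5=-(E,C)/240$ whenever $S$ is constant.

Next, perturb a flat torus by a circularly polarised TT wave of frequency $\nu$ along the third axis. The first variation of $\mathcal D=\sigma\cdot p$ is proportional to $V+V^*$, where
$$V=e^{i\nu x_3}(\sigma_1+i\sigma_2)(p_1+ip_2)$$
and the $\sigma_i$ are the Pauli matrices. The term linear in the second variation of $\mathcal D$ affects only $d_0$ and $d_1$.

For $f(x)=xe^{-tx^2}$, the rest of the second variation of $\operatorname{Tr}f(\mathcal D)$ is
$$\sum|V_{\lambda\lambda'}|^2\,\frac{f'(\lambda)-f'(\lambda')}{\lambda-\lambda'},\qquad f'(x)=(1+2t\partial_t)e^{-tx^2}.$$
For fixed momentum, the sum of $|V_{\lambda\lambda'}|^2(\lambda+\lambda')$ over spin states is a constant multiple of $\nu(p_1^2+p_2^2)$. Gaussian integration over $p$ therefore gives a multiple of
$$(1+2t\partial_t)\big[t^{-3/2}\nu\,b(t\nu^2)\big].$$
The ratio of the coefficients of $t^{3/2}$ and $t^{1/2}$ here is $-\nu^2/7$. In $\operatorname{Tr}f(\mathcal D)$ this ratio is $-\frac43d_7/d_5$. Hence $d_7=\frac3{28}\nu^2d_5$, and the coefficient of $(C,D)$ in $d_7$ is $-1/2240$.

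The other two constants in (1.4) follow from (4.1) and (5.1). This completes the proof of Theorem 1.4. ∎

### 5.2 The coefficient of order nine

By Lemma A.1, $d_9=\kappa\,\Xi$ modulo terms containing $S$, $C$ or their derivatives, where $\kappa$ is a universal constant.

**Lemma 5.1.** *We have $\kappa\ne0$.*

*Proof.* Multiply the metric of a flat torus by $u^4$, where $u=1+\varepsilon\phi$. The term of $d_9$ quartic in $\phi$ is described by a symmetric polynomial of degree nine in four frequencies $k_1,\dots,k_4$ with zero sum. Here $C=0$, and $S$ is a multiple of the flat Laplacian of $\phi$. If $\kappa$ were zero, the polynomial would vanish at all complex frequencies with $k_i\cdot k_i=0$. We show that it does not.

By conformal covariance, the eigenvalue problem is $\sigma\cdot p\,\chi=\lambda u^2\chi$. As in Lemma 3.1, we read $d_9$ from the expansion of $\log\det(\sigma\cdot p-zu^2)$ for large imaginary $z$. Expand this in powers of $u^2-1$. Terms with fewer than four factors depend on at most two independent vectors, and these have no rotation invariant of odd degree.

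The term with four factors is, up to a nonzero constant, the symmetrisation of
$$z^4\int\frac{\operatorname{tr}\prod_{a=1}^4(\sigma\cdot p_a+z)}{\prod_{a=1}^4(|p_a|^2-z^2)}\,dp_1,\qquad p_{a+1}=p_a+k_a.$$
The odd part of the numerator is $2iz\sum_{a<b<c}\det(p_a,p_b,p_c)$, which is affine in $p_1$. Introduce Feynman parameters $\alpha_a$ and integrate over $p_1$. The odd part becomes a nonzero multiple of
$$z^5\,\Omega\int_{\sum\alpha_a=1}(\alpha_1-\alpha_2+\alpha_3-\alpha_4)(G-z^2)^{-5/2}\,d\alpha,$$
where $\Omega=\det(k_1,k_2,k_3)$ and $G=\sum_{a<b}\alpha_a\alpha_b(p_a-p_b)^2$. The part of degree nine comes from $G^3$.

For null frequencies put $s_1=(k_1+k_2)^2$, $s_2=(k_2+k_3)^2$ and $s_3=-s_1-s_2$. Then $G=\alpha_1\alpha_3s_1+\alpha_2\alpha_4s_2$ and $\Omega^2=s_1s_2s_3/4$. Moreover,
$$10!\int(\alpha_1-\alpha_2+\alpha_3-\alpha_4)G^3d\alpha=216(s_1^3-s_2^3)+24s_1s_2(s_1-s_2).$$
A transposition of two frequencies changes the sign of $\Omega$ and transposes two of the $s_i$. Symmetrisation thus removes the first summand and leaves a nonzero multiple of $\Omega\prod_{i<j}(s_i-s_j)$. This does not vanish identically. ∎

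## 6. Proof of Theorems 1.1 and 1.2

Every TT tensor $h$ satisfies
$$\nabla_ih_{jk}=(\operatorname{sym}\nabla h)_{ijk}+\tfrac13\big(\epsilon_{ijl}(\mathcal Ch)_{lk}+\epsilon_{ikl}(\mathcal Ch)_{lj}\big).\tag{6.1}$$
Thus $|\nabla h|^2=|\operatorname{sym}\nabla h|^2+\frac23|\mathcal Ch|^2$. We also have $|\nabla h|^2-|\mathcal Ch|^2=\nabla_ih_{jk}\nabla_jh_{ik}$. For constant $S$, integration by parts and the Ricci identity give
$$T(h):=3\,\overline{|\operatorname{sym}\nabla h|^2}=(\mathcal Ch,\mathcal Ch)-9\,\overline{\operatorname{tr}(Eh^2)}-\tfrac32S(h,h).\tag{6.2}$$
When $S$ is constant, both $E$ and $C$ are TT. We call a quantity *shared* if it takes the same value on $M$ and $M_0$.

### Proof of Theorem 1.1

By Weyl's law, $M$ has dimension three and the same volume as $M_0$. The two spectra determine the coexact spectrum, and hence $n_4$, $n_6$ and $n_8$. These coefficients are local and independent of orientation, so we may pass to orientation covers.

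By (1.1), $S$ is constant on $M$, and $S$ and $I_2$ are shared. By (1.2), so are $J$ and $I_3$. By (2.1), so is $Q(D,F)$. If $I_2=0$, both manifolds have the same constant curvature. Suppose from now on that $I_2\ne0$.

On $M_0$ we have $D=\kappa_1E$ and $F=\kappa_2E$, with constants $\kappa_1$ and $\kappa_2\ne0$. This is (4.1) for $\mathbb E(K,\tau)$. For $\mathrm{Sol}$ it follows from (6.3) below, with $\kappa_1=-\frac32S$ and $\kappa_2=\frac13S$.

The quantity $Q(D-\kappa_1E,F-\kappa_2E)$ is a combination of $Q(D,F)$, $J$, $I_3$ and $I_2$, so it is shared. It therefore vanishes on $M$, and $F=\kappa_2E$ at every point of $M$.

It follows that $E$ has at most two distinct eigenvalues at each point. So $E=\delta(\frac13g-\xi\otimes\xi)$ with $|\xi|=1$ and $\delta\in\{0,-3\kappa_2\}$. By connectedness, $\delta=-3\kappa_2$ everywhere, and $\xi$ is locally smooth.

The equation $\operatorname{div}E=0$ says that $\xi$ is geodesic and divergence-free. On $\xi^\perp$ write $\nabla\xi=\omega R+\Sigma$, where $R=\xi\times$ and $\Sigma$ is symmetric and trace-free. The Jacobi operator of $\xi$ is scalar on $\xi^\perp$, so the Riccati equation gives
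$$2\omega^2-|\Sigma|^2=\mathrm{Ric}(\xi,\xi),\qquad\nabla_\xi\Sigma=0.$$
Also $T(E)=4\delta^2\,\overline{|\Sigma|^2}$ is shared, by (6.2). Hence $\overline{|\Sigma|^2}$ and $\overline{\omega^2}$ are shared.

If $M_0$ is covered by $\mathbb E(K,\tau)$, then $\Sigma=0$ on $M$. So $\xi$ is a unit Killing field with $\omega^2=\tau^2$, and by (3.1) its local orbit space has curvature $K$. Thus $M$ is locally isometric to $\mathbb E(K,\tau)$. In this case local homogeneity also follows from $T(E)=0$ and the theorem of Pedersen and Tod [13] on cyclic-parallel Ricci tensors.

If $M_0$ is covered by $\mathrm{Sol}$, then $\omega=0$ on $M$. So $\xi^\perp$ is integrable, and its second fundamental form $\Sigma$ has constant eigenvalues $\pm s$. The Codazzi equation gives $\operatorname{div}\Sigma=0$ on each leaf, so the eigenframe of $\Sigma$ is parallel for the induced connection. It is also parallel along $\xi$. The connection coefficients in this frame are therefore those of $\mathrm{Sol}$.

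In both cases the universal covers are complete, locally homogeneous and locally isometric. Hence they are isometric. ∎

### Proof of Theorem 1.2

A closed locally homogeneous 3-manifold is locally symmetric, or is covered by a unimodular Lie group with a left-invariant metric; see [10, Part I, Section 1]. In the second case Milnor [11] provides an orthonormal frame and constants $\mu_i$ with
$$\nabla_{e_i}e_j=-\mu_i\epsilon_{ijk}e_k,\qquad\mathrm{Ric}=2\operatorname{diag}(\mu_2\mu_3,\mu_3\mu_1,\mu_1\mu_2).$$
For a constant diagonal tensor $h$ we have $(\mathcal Ch)_1=\mu_2(h_1-h_3)+\mu_3(h_1-h_2)$, and cyclically.

Let $\mu^\circ$ be the trace-free part of $\operatorname{diag}(\mu_i)$, and put $c=2(\mu_1+\mu_2+\mu_3)$ and $q=4\mu_1\mu_2\mu_3$. Direct calculation gives
$$C=cE+S\mu^\circ,\qquad F=\tfrac13SE+q\mu^\circ,\qquad\mathcal C\mu^\circ=-\tfrac32E,\qquad\operatorname{sym}\nabla\mu^\circ=0.\tag{6.3}$$

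If $M_0$ is standard, the preceding proof shows that $M$ is locally isometric to it. Otherwise $M_0$ is of the above form with pairwise distinct $\mu_i$, and we assume this in Steps 1–3.

As before, $S$ is constant on $M$, and $S$, $I_2$, $I_3$, $J$ and $Q(D,F)$ are shared. By (1.1), $(E,C)$ is shared. By (1.3) and (1.4), so are $(C,D)$ and $(C,F)$, because $9\cdot10\ne23\cdot3$. Thus every inner product of one of $E,C$ with one of $E,C,D,F$ is shared.

**Step 1: $M$ is locally homogeneous if $S\ne0$.** Put $W=C-cE$. By (6.3), on $M_0$ we have
$$D-cC+\tfrac32SE=0,\qquad F-\tfrac13SE-\frac qSW=0.\tag{6.4}$$
The value of $Q$ on the two left sides is shared. Hence (6.4) holds on $M$.

Consequently $P$, $Y$ and $Z$ are shared, and so is $X$, by (1.5). From $Z=I_2^2$ we see that $|E|$ is constant. By (6.2), $T(W)$ is shared, so $\operatorname{sym}\nabla W=0$. Formulae (6.1) and (6.4) now give
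$$\nabla_iW_{jk}=-\tfrac12S\,(\epsilon_{ijl}E_{lk}+\epsilon_{ikl}E_{lj}).\tag{6.5}$$

By the Ricci identity, the divergence of $\mathcal CW$ is a nonzero multiple of the vector dual to the commutator $[E,W]$. Since $\mathcal CW=-\frac32SE$ is divergence-free, $E$ and $W$ commute. Then (6.5) implies $\nabla\operatorname{tr}W^k=0$ for all $k$, so $W$ has constant eigenvalues. By the second relation in (6.4), each eigenvalue of $E$ solves one of finitely many fixed quadratic equations. So $E$ has constant eigenvalues too.

There are three possibilities.

- If $W$ has simple eigenvalues, take a local eigenframe. Then (6.5) shows that its connection coefficients are constant.
- If $W$ is a nonzero multiple of $\frac13g-\xi\otimes\xi$, then $\operatorname{sym}\nabla W=0$ says that $\xi$ is a Killing field. It is a Ricci eigenvector with eigenvalue $2\tau^2$. So $\tau$ is constant, and so is $K$, by (3.1).
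- If $W=0$, then $E=0$.

In every case $M$ is locally homogeneous.

**Step 2: $M$ is locally homogeneous if $S=0$.** Now $C=cE$ on $M_0$. The norm of $C-cE$ is shared, so $C=cE$ on $M$. Hence $P$, $X$ and $Y$ are shared, and so is $Z$, by (1.5). Thus $|E|$ is constant and, by Lemma A.1, all integrated invariants of order eight are shared.

Substituting $C=cE$ turns each term of $d_9$ containing $C$ into $c$ times an invariant of order eight. By Lemma 5.1, $\Xi$ is therefore shared.

In an eigenbasis of $E$, the integrand of $\Xi$ is $\pm U_{123}\prod_{i<j}(E_i-E_j)$. Furthermore,
$$6U_{123}^2\le|U|^2,\qquad\prod_{i<j}(E_i-E_j)^2=\tfrac12|E|^6-3(\operatorname{tr}E^3)^2.$$
The Cauchy–Schwarz inequality gives
$$\Xi^2\le\frac{T(E)}{18}\Big(\tfrac12I_2^3-3\,\overline{(\operatorname{tr}E^3)^2}\Big)\le\frac{T(E)}{18}\Big(\tfrac12I_2^3-3I_3^2\Big).\tag{6.6}$$

On $M_0$ the $\mu_i$ are distinct, and they are nonzero because $S=0$. So the Ricci eigenvalues are distinct. Up to permutation of indices, the only component of $U$ is $U_{123}$, a nonzero multiple of $\prod_{i<j}(\mu_i-\mu_j)$. Hence the two ends of (6.6) are equal and nonzero on $M_0$. Both are shared, so equality holds throughout (6.6) on $M$.

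It follows that $\operatorname{tr}E^3$ is constant, so $E$ has constant simple eigenvalues. It also follows that, in a local eigenframe, $U_{123}$ is constant and the other components of $U$ vanish. By (6.1) and $C=cE$, the components of $\nabla E$ are constant. Hence so are the connection coefficients, and $M$ is locally homogeneous.

**Step 3: identification of the geometry.** If $M$ is standard, apply the proof of Theorem 1.1 with the two manifolds interchanged. Otherwise $M$ also has a Milnor frame with distinct $\mu_i$.

The Ricci eigenvalues are shared. If none vanishes, they determine the $\mu_i$ up to order and a common sign. If one vanishes, we may assume $\mu_3=0$. Then
$$S=2\mu_1\mu_2\ne0,\qquad J=S^2\big(2(\mu_1+\mu_2)^2-S\big),$$
and we reach the same conclusion. So the universal covers are isometric.

**Step 4: orientation.** Suppose the isometry obtained reverses orientation. Then the shared pseudoscalars $(E,C)$ and $(C,D)$ vanish. If $M_0$ is not locally symmetric, then (6.3) applies and gives $C\ne0$ and $cJ=0$. Hence $c=0$, $S\ne0$ and $(E,C)=\frac32Sq$, so $q=0$. This is the standard metric on $\mathrm{Sol}$. Both $\mathrm{Sol}$ and the symmetric spaces have orientation-reversing isometries, and we compose with one of them. ∎

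## 7. An example

The geometry $\mathrm{Sol}$ was not used in Section 4, so it provides a check on Theorem 1.4. For $s=1$ we have $S=-2$ and
$$I_2=\tfrac83,\qquad I_3=-\tfrac{16}9,\qquad J=8,\qquad P=24,\qquad X=-Y=\tfrac{16}3,\qquad Z=\tfrac{64}9.$$
Formulae (1.2) and (1.5) give $a_3=-\frac{44}{2835}$ and $a_4=\frac{26}{2835}$.

Independently, the Feynman–Kac formula expresses $A(t)$ as the expectation of $\big(\int_0^1e^{B}\int_0^1e^{-B}\big)^{-1/2}$, where $B$ is a Brownian bridge with variance $8t\alpha(1-\alpha)$ at time $\alpha$. Wick's theorem gives
$$e^{t/3}A(t)=1+\tfrac2{45}t^2-\tfrac{44}{2835}t^3+\tfrac{26}{2835}t^4+\dots,$$
in agreement with these values.

## Appendix A. Classification of integrated invariants

**Lemma A.1.** (a) *Modulo terms containing a derivative of $S$, every integrated invariant of order at most eight is a combination of means of powers of $S$ multiplied by*
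$$1,\ \ |E|^2,\ \ \langle E,C\rangle,\ \ |C|^2,\ \ \operatorname{tr}E^3,\ \ \langle C,D\rangle,\ \ \langle C,F\rangle,\ \ |D|^2,\ \ \operatorname{tr}(EC^2),\ \ \langle D,F\rangle,\ \ |E|^4.$$

(b) *Modulo terms containing $S$, $C$ or their derivatives, every integrated invariant of order nine is a multiple of $\Xi$.*

*Proof.* By the Bianchi identity we may treat $E$ as TT. Invariants are complete contractions, with one tensor $\epsilon$ if the order is odd and none if it is even. Commuting derivatives produces terms with fewer derivatives, so by induction we may commute them freely.

(a) Terms linear in $E$ integrate to zero. In a quadratic term, no derivative can be contracted with an index of $E$, since integration by parts would produce a divergence. This leaves the invariants $(E,\mathcal C^jE)$. Terms without derivatives are polynomials in $|E|^2$ and $\operatorname{tr}E^3$.

By (6.1), $\nabla E$ consists of $C$, of spin 2, and $U$, of spin 3. The symmetric square of $E$ contains spins 0, 2 and 4. So the only cubic term with one derivative is $\langle C,F\rangle$.

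After integration by parts, cubic terms with two derivatives are combinations of the means of
$$X_1=E_{ij}\nabla_kE_{il}\nabla_kE_{jl},\qquad X_2=E_{ij}\nabla_iE_{kl}\nabla_jE_{kl},$$
$$X_3=E_{ij}\nabla_iE_{kl}\nabla_kE_{jl},\qquad X_4=E_{ij}\nabla_lE_{ik}\nabla_kE_{jl}.$$
The identity $\nabla_iE_{jk}-\nabla_jE_{ik}=\epsilon_{ijl}C_{lk}$ gives
$$X_1-X_4=\operatorname{tr}(EC^2),\qquad X_1+X_2-2X_3=-\operatorname{tr}(EC^2).$$
Modulo terms without derivatives, integration by parts gives $\overline{X_3}=-\overline{X_4}$ and $2\overline{X_1}=Y$. So all four means reduce to $X$ and $Y$.

(b) The quadratic term $(E,\mathcal C^5E)$ contains $C$. Modulo $C$, we may treat each $\nabla^jE$ as totally symmetric and trace-free. In a cubic term, $\epsilon$ must then take one index from each factor. The only possibilities are
$$\epsilon_{ijk}U_{iab}U_{jbc}U_{kca}\qquad\text{and}\qquad\epsilon_{ijk}E_{ia}\nabla_jE_{bc}\nabla_k\nabla_aE_{bc}.$$
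The first vanishes by symmetry. Integrating the second by parts in $\nabla_k$ leaves only terms containing $C$ or a commutator of derivatives.

Finally, the symmetric cube of $E$ contains spin 3 exactly once. So, modulo $C$, the only quartic term with one derivative is $\Xi$. ∎
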